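# The Capacity of Dense Ad Hoc Networks to First Order, and the Order of Extended Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $n$ randomly placed nodes, paired into sources and destinations, with path loss $r^{-\alpha}$ and independent fast-fading phases. For dense networks we prove that the total capacity is $(\frac12+o(1))\,n\log n$ for every $\alpha\ge2$. The best earlier bounds were $\Omega(n)$ and $O(n\log n)$. For extended networks we prove that the capacity is $\Theta(n^{2-\alpha/2})$ for $2\le\alpha<3$ and $\Theta(\sqrt n)$ for $\alpha>3$, with no $n^\epsilon$ or logarithmic loss. At $\alpha=3$ a factor $\log n$ remains. The new schemes use a single layer of amplify-and-forward relays. The main tool is a way of making a network imitate other channel statistics at almost no cost in time.

## I. Introduction

Gupta and Kumar [2] asked how the throughput of a wireless network grows with the number $n$ of its nodes. When packets are forwarded hop by hop and interference is treated as noise, the answer is $\Theta(\sqrt n)$ [2], [3]. Xie and Kumar [4], [5] proved that no strategy does better in an extended network with path loss exponent $\alpha>4$.

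Özgür, Lévêque and Tse [1] showed that cooperation changes the answer. In dense networks their hierarchical scheme achieves $n^{1-\epsilon}$, against an upper bound $O(n\log n)$. In extended networks they determined the capacity up to a factor $n^\epsilon$. The loss of the hierarchy was later reduced to roughly $\exp(O(\sqrt{\log n}))$ [6], [7], and Niesen, Gupta and Shah [7] proved the upper bound $O(n^{2-\alpha/2}\log^6n)$ for $2<\alpha\le3$.

For dense networks, the best result known to us is due to Niesen [8]. Using the ergodic interference alignment of Nazer, Gastpar, Jafar and Vishwanath [9], he achieved $\Omega(n)$. This is the right order when relaying is forbidden [10], and Niesen observed that a different scheme would be needed to reduce the remaining gap of $\log n$.

Our first result closes this gap and identifies the constant:
$$C_n=\left(\tfrac12+o(1)\right)n\log n .$$
The rate of each pair therefore *increases* with the size of the network. Every pair gets half a degree of freedom at a signal-to-noise ratio (SNR) of about $n$, although its own link has bounded SNR. A small set of relays supplies the array gain, and the direct links cancel the interference that the relays create.

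Our second result concerns extended networks. We remove the unbounded factors from both the upper and the lower bounds, for every $\alpha\ne3$. We have not determined the order at $\alpha=3$, where we prove only that it lies between $\sqrt n$ and $\sqrt n\log n$.

Several ingredients come from earlier work. Waiting for a suitable channel state is the idea of [9], and it was applied to relaying in [11], [12]. Relays acting as a distributed matched filter appear in [13], [14]. Fourier transforms across matched states are used in computation alignment [15]. Re-evaluating a signal at different channel gains underlies aligned network diagonalization [16]. Our dense converse is a many-node version of the genie argument of Cadambe and Jafar [17], and summing over parallel cuts goes back to [4], [18]. To our knowledge, Lemma 3.1 and the cancellation scheme built on it are new.

Section II gives the model. Section III states the results for dense networks, proves the converse and outlines the scheme, which Section IV analyzes. Section V treats extended networks. Section VI discusses limitations and Section VII concludes.

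## II. Model

We use the model of [1]. The nodes are independent and uniform in a square of area $1$ (dense) or $n$ (extended). Node $k$ has a message for node $\pi(k)$, where $\pi$ is a permutation without fixed points, chosen independently of the positions. Node $i$ receives
$$Y_i[t]=\sum_kH_{ik}[t]X_k[t]+Z_i[t],\qquad H_{ik}[t]=a_{ik}e^{j\theta_{ik}[t]},\qquad a_{ik}=r_{ik}^{-\alpha/2}.$$
Here $r_{ik}$ is the distance, $\alpha\ge2$, and the noise is white $\mathcal{CN}(0,1)$. At each time the phases are independent and uniform. The matrix process $H[t]$ is stationary, ergodic, and known causally to all nodes. Each node has average power $P$, a constant that absorbs the antenna gains and the noise level. The capacity $C_n$ is $n$ times the supremum of the rates $R$ achievable by all pairs simultaneously.

We use the following conventions.

- As the channel equation permits, a node may send and receive at once. It knows its own signal, so the diagonal of $H$ is immaterial and we set $a_{ii}=1$.
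- All $a_{ik}$ are at least $a$, where $a=2^{-\alpha/4}$ in the dense case and $a=(2n)^{-\alpha/4}$ in the extended case.
- Logarithms are natural. The letter $K$ denotes positive constants independent of $n$. "With high probability" (w.h.p.) refers to the positions, as $n\to\infty$. A quantity is *negligible* if it is $O(n^{-c})$ for every $c$.

We need two standard facts about random matrices. Both follow from the net argument of [19, Sections 4.4 and 4.6], which also applies to complex entries. The constants $K_0\ge1$, $k_0\ge2$ and $c>0$ are absolute.

**(F1)** Suppose a matrix has at most $m$ rows and columns, and independent centered entries that are bounded by $g$ or distributed as $\mathcal{CN}(0,g^2)$. Then its operator norm is at most $K_0g\sqrt m$ with probability at least $1-e^{-2m}$.

**(F2)** If $V$ is $m\times s$ with independent $\mathcal{CN}(0,\sigma^2)$ entries and $m\ge k_0s$, then $V^*V\succeq\frac12\sigma^2mI$ with probability at least $1-2e^{-cm}$.

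For the converses, take a code of length $T$ and let $(H,X)$ be the channel and the inputs at a uniformly random time. Write $[\xi]=\mathbb E(|\xi|^2\mid H)$, so that $\mathbb E[X_k]\le P$ in this notation. For a set $D$ of nodes put
$$\Phi(D)=\sum_{i\in D}\mathbb E\log\Big(1+\Big[\sum_{k\notin D}H_{ik}X_k\Big]\Big).$$
The Gaussian entropy bound and Jensen's inequality give
$$\sum_t\Big(h(Y_D[t]\mid X_D[t],H[t])-h(Z_D[t])\Big)\le T\,\Phi(D).\tag{1}$$

## III. Main Result for Dense Networks

We begin with the upper bound.

**Theorem 3.1.** *With high probability, $C_n\le\frac12n\log n+Kn\log\log n$.*

*Proof.* Let $m=\lfloor n/\log n\rfloor$. Let $S$ be the $m$ leftmost nodes, $D$ the $m$ rightmost nodes, and $O$ the rest. Call a node of $S$ (or $D$) a *border node* if it is within $\delta=(\log n)^{-2}$ of a node outside $S$ (or $D$). With high probability there are $O(n\delta)=O(m/\log n)$ border nodes, and all distances exceed $n^{-2}$.

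Let $W_1$ consist of the messages from $S$ to $O$, $W_2$ of those from $O$ to $D$, and $W_0$ of all others. The expected number of pairs with both ends in $S\cup D$ is $O(m/\log n)$. By Markov's inequality, $W_1$ and $W_2$ each contain $m(1-O(\log\log n/\log n))$ messages w.h.p.

Put $G=H_{OS}H_{DS}^{-1}$ and $\tilde Z=Z_O-GZ_D$. Consider an observer who knows $W_0$ and the sequences $H$, $Y_D$ and $\tilde Z$. It decodes $W_2$ as the nodes of $D$ do, and it then knows every message originating outside $S$.

The observer can now reconstruct $Y_O$ by induction on time. From the past outputs it computes the current inputs of $O\cup D$. Removing them from $Y_D$ leaves $H_{DS}X_S+Z_D$, and
$$G(H_{DS}X_S+Z_D)+\tilde Z=H_{OS}X_S+Z_O .$$
It therefore obtains $Y_O$, and so it also decodes $W_1$.

Apply Fano's inequality and the chain rule. The input $X_D[t]$ is a function of $W_0$, the channel and the past of $Y_D$. Given the past, the channel and all inputs, $(Y_D[t],\tilde Z[t])$ has entropy $h(Z_D[t],Z_O[t])$. Hence (1) gives, up to a term that vanishes with the error probability,
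$$2m\Big(1-O\big(\tfrac{\log\log n}{\log n}\big)\Big)R\le\Phi(D)+\mathbb E\log\det(I+GG^*).\tag{2}$$

Each border node contributes $O(\log n)$ to $\Phi(D)$. The other rows of $H_{D,D^c}$ form a matrix $M$ with $\mathbb E\|M\|^2\le Kn\delta^{-\alpha}$, by (F1). Let $v=\sum_k[X_k]$, whose mean is at most $nP$. By concavity these rows contribute at most
$$m\,\mathbb E\log(1+\|M\|^2v/m)\le m\log(1+\mathbb E\|M\|^2)+m\log(1+nP/m).$$
Thus $\Phi(D)\le m\log n+O(m\log\log n)$.

Next,
$$\det(I+GG^*)=\frac{\det(H_{S^c,S}^*H_{S^c,S})}{|\det H_{DS}|^2}.$$
By Hadamard's inequality, the logarithm of the numerator is at most
$$\sum_{k\in S}\log\sum_{i\notin S}a_{ik}^2\le m\log n+O(m\log\log n).$$
By Appendix B, the expected logarithm of the denominator is at least $m\log n-O(m\log\log n)$. The last term of (2) is therefore $O(m\log\log n)$, and the theorem follows. $\square$

Our main result is that this bound is attained to first order.

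**Theorem 3.2.** *For every $\alpha\ge2$ and $\epsilon>0$, with high probability, $C_n\ge(\frac12-\epsilon)\,n\log n$ for all pairings simultaneously.*

The order $n\log n$ does not require random positions.

**Theorem 3.3.** *For large $n$, every placement in the unit square and every pairing satisfy $C_n\ge K^{-1}n\log n$.*

To state the key lemma, we must say what it means for the network to imitate another channel.

A *list of law $\nu$* is a sequence of matrices $F_1,F_2,\dots$ in the support of $\nu$, known in advance to all nodes, whose empirical laws converge to $\nu$ in the Wasserstein distance $W_2$ for the Frobenius norm. Rows and columns are labeled by nodes. Independent samples of a law with finite second moment form a list almost surely.

Fix $p>0$. A list is *served with time $\tau$, noise $D$ and defect $\eta$* if, for all large $M$, there is a procedure of at most $\tau M$ channel uses with these properties:

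- Each column node $k$, holding inputs with $\sum_{t\le M}|X_{tk}|^2\le2M$, spends energy at most $p\sum_t|X_{tk}|^2$.
- Each row node obtains its coordinate of $F_tX_t+N_t+E_t$ for $t\le M$, where $N$ is white Gaussian noise of variance $D$, independent of the inputs.
- The bound $\sum_t\|E_t\|^2\le\eta^2M$ holds outside an event that does not depend on the inputs and whose probability vanishes as $M\to\infty$.

In the dense case take $p=P/2$. A law $\nu=\nu_n$ is *available* if for every $\epsilon>0$ there is a $D$, independent of $n$, such that for large $n$ every list of law $\nu$ is served with time $1+\epsilon$, noise $D$ and negligible defect.

**Lemma 3.1.** *Let $\phi_1,\dots,\phi_u$ be independent uniform phases. Let the square-integrable matrices $A_0,\dots,A_u$ and the real numbers $\lambda_1,\dots,\lambda_u$ be jointly random and independent of these phases. Suppose $|\lambda_l|\le\Lambda$, with $\Lambda$ independent of $n$. If the law of*
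$$A_0+\sum_le^{j\phi_l}A_l$$
*is available, then so is the law of*
$$A_0+\sum_le^{\lambda_l}e^{j\phi_l}A_l .$$

The cost does not depend on the number $u$ of components. The proof turns each component into a propagation delay proportional to $\lambda_l$. The transmitters then fade their signals exponentially in time, which turns each delay into a gain.

Here is an outline of the scheme. A small fraction of the nodes act as relays.

**Phase 1: Broadcast.** The sources send their symbols $x$. The relays hear $Vx$, and the destinations store what they hear.

**Phase 2: Relaying and Cancellation.** The sources repeat $x$. The relays forward their observations with gain $\mu\approx n^{-1/2}$ through a channel $U$ matched to $V$. Each destination adds its two observations.

The diagonal entries of $\mu UV$ are of order about $\sqrt n$, and the others are of order at most $1$. The latter is the strength of a direct link. We can therefore ask that the direct channels of the two phases add up to minus the off-diagonal part of $\mu UV$. Each destination then sees only its own symbol, at SNR about $n$, in two channel uses. The work lies in showing that the required channel laws are available.

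## IV. Detailed Description and Performance Analysis

We first collect the tools. Lemmas 4.1 and 4.2 are proved in Appendix A, and the others after the main argument. Put $\sigma=1/\log n$. In this section, a *Gaussian matrix* has independent $\mathcal{CN}(0,\sigma^2)$ entries.

**Lemma 4.1.** *Let $p,\epsilon,\eta>0$, in either the dense or the extended model. Every list with the law of $H$, or of a submatrix of $H$, is served with time $1+\epsilon$, noise $1/p$ and defect $\eta$.*

**Lemma 4.2.** *In the dense model, suppose that one list of law $\nu'$ is served with time $\tau$, noise $D$ and defect $\eta'$, and that $W_2(\nu,\nu')<\eta^2\le1$. Then every list of law $\nu$ is served with time $\tau+n\eta^2$, noise $2D$ and defect $\sqrt2\,\eta'+K\sqrt n\,\eta$.*

Thus, to prove a law available, it suffices to serve one list, and negligible changes in $W_2$ do not matter. In particular, submatrices of an available law are available.

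**Lemma 4.3.** *If $\Gamma$ is Gaussian and independent of $H$, the law of $H+\Gamma$ is available.*

**Lemma 4.4.** *Let $W+\Gamma$ have an available law, where $\Gamma$ is Gaussian on a fixed set of positions and zero elsewhere. Let $A$ be a random linear map of norm at most $\frac12$ whose values are matrices supported on those positions. Suppose $\Gamma$ is independent of $(W,A)$. Then the following laws are available.*

*(a) The law of $W+\Gamma+A(\Gamma)$.*

*(b) The law of $W+\Gamma+A(\psi)$, where $\psi$ is independent of $(W,A,\Gamma)$ and has independent coordinates with uniform phases and fixed moduli at most $\sigma$.*

**Lemma 4.5.** *Let $m\ge k_0s$ and $\kappa=\sigma^2m/2$. There is a coupling of Gaussian matrices $U$ and $V$, of sizes $s\times m$ and $m\times s$, such that $UV=\kappa I$ with probability at least $1-2e^{-cm}$.*

**Lemma 4.6.** *Let $x$ be a codeword of length $M$ from a codebook with independent $\mathcal{CN}(0,1)$ entries. Suppose the receiver has an estimate $\hat x$, independent of the other codewords, with $\|\hat x-x\|^2\le DM$ with probability tending to one. Then every rate below $\log(1/D)$ per symbol is achievable.*

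Lists and codebooks are drawn at random and fixed at the end by averaging. A node about to exceed its energy budget falls silent; this will have vanishing probability.

*Proof of Theorem 3.2.* Fix a large integer $J$ and cut the square into $J$ vertical strips. With high probability the middle third of every strip contains at least $m=\lfloor n/(4J)\rfloor$ nodes.

We time-share over the strips. For a given strip, choose $m$ relays in its middle third, and activate the pairs with both ends outside the strip. Every pair is active for at least $J-2$ strips. Every link between a relay and an active node has modulus at most $\bar a=(3J)^{\alpha/2}$.

Split the active pairs into $B\le5k_0J$ groups of size at most $m/k_0$. Index sources and destinations by their pairs. Draw the following independently:

- matrices $H_{ds}$, $H_{rs}$ and $H_{dr}$ with the laws of the physical channels from sources to destinations, sources to relays, and relays to destinations;
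- a Gaussian matrix $\Gamma$ of the same size as $H_{ds}$;
- for each group $b$, a pair $(U_b,V_b)$ from Lemma 4.5.

Let $U$ have row blocks $U_b$ and let $V$ have column blocks $V_b$. Let $(UV)^+$ and $(UV)^-$ be the parts of $UV$ strictly above and strictly below the block diagonal. With $\mu=\sigma^2/\sqrt n$, define
$$F^{(1)}=\begin{pmatrix}H_{ds}+\Gamma-\mu(UV)^+-\mu H_{dr}(H_{rs}+V)\\ H_{rs}+V\end{pmatrix},$$
$$F^{(2)}=\begin{pmatrix}-H_{ds}-\Gamma-\mu(UV)^--\mu UH_{rs}&\quad H_{dr}+U\end{pmatrix}.$$
The first matrix leads from the sources to the destinations and relays. The second leads from the sources and relays to the destinations.

We show that both laws are available by at most $B+1$ applications of Lemma 4.4 each. By (F1), every map $A$ below has norm $O(\sigma)$ outside an event of exponentially small probability. On the event $\|A\|>\frac12$ we replace $A$ by zero. Since the moments of $\|A\|$ are polynomially bounded, this changes the law negligibly.

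**Phase 1: Broadcast.** By Lemma 4.3, the matrix with blocks $H_{ds}+\Gamma$ and $H_{rs}+V$ has an available law. Let $U_{<b}$ be $U$ with the row blocks $b,\dots,B$ set to zero. For $b=2,\dots,B$, in this order, apply Lemma 4.4(a) to the Gaussian entries of column block $b$:
$$(\Gamma_{\cdot b},\,V_b)\longmapsto(\Gamma_{\cdot b}-\mu U_{<b}V_b,\;V_b).$$
At step $b$, neither the current matrix nor the map involves $U_b$. Hence $(\Gamma_{\cdot b},V_b)$ is independent of the map and of the remainder of the matrix, as the lemma requires. These steps add $-\mu(UV)^+$ to the upper block.

The matrix $\Gamma$ is still independent of all other terms, and $H_{dr}$ has not yet been used. Apply Lemma 4.4(b) to $\Gamma$, with
$$\psi=\frac{\sigma}{\bar a}H_{dr},\qquad A(\psi)=-\frac{\mu\bar a}{\sigma}\,\psi\,(H_{rs}+V).$$
The result is $F^{(1)}$.

**Phase 2: Relaying and Cancellation.** Start from $(-H_{ds}-\Gamma,\;H_{dr}+U)$, whose law is available by Lemma 4.3. Let $V_{<b}$ be $V$ with the column blocks $b,\dots,B$ set to zero. For $b=1,\dots,B$, in this order, apply Lemma 4.4(a) to the Gaussian entries of row block $b$:
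$$(-\Gamma_{b\cdot},\,U_b)\longmapsto\big(-\Gamma_{b\cdot}-\mu U_b(V_{<b}+H_{rs}),\;U_b\big).$$
At step $b$ the matrix $V_b$ has not yet been used, so the independence condition again holds. The result is $F^{(2)}$.

**Decoding.** Draw $M$ independent copies of the whole construction, called runs. A run is *good* if $U_bV_b=\kappa I$ for all $b$ and $\|U\|\le\sqrt n$. For large $n$, a run is good with probability greater than $1-\epsilon$. All inputs are zero in the other runs.

First serve the list of matrices $F^{(1)}$, with each source sending one code symbol per good run. Then serve the list of matrices $F^{(2)}$. This time the sources repeat their symbols, and each relay sends $\mu$ times its observation from the same run. The relay inputs have mean square $O(\sigma^4)$, so all inputs meet the energy condition with probability tending to one.

The relayed signal passes through the matrix
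$$\mu(H_{dr}+U)(H_{rs}+V)=\mu H_{dr}(H_{rs}+V)+\mu UH_{rs}+\mu UV .$$
Adding the two direct blocks leaves
$$\mu\big(UV-(UV)^+-(UV)^-\big)=\mu\kappa I .$$
Apart from defects, the sum of the two observations at the destinations is therefore
$$\mu\kappa\,x+N^{(1)}+N^{(2)}+\mu(H_{dr}+U)N^{(r)},$$
where $N^{(r)}$ is the noise at the relays.

In good runs the rows of $\mu(H_{dr}+U)$ have bounded norm. The noise at each destination thus has bounded variance, and the defects remain negligible. Also $\mu\kappa\ge\sqrt n/(K\log^4n)$. By the law of large numbers, each destination estimates its symbols with empirical mean square error at most $K\log^8n/n$. The two phases take $2(1+\epsilon)M$ channel uses. Lemma 4.6 gives the rate
$$\frac{J-2}{J}\cdot\frac{1-\epsilon}{2(1+\epsilon)}\,\big(\log n-8\log\log n-K\big).$$
Since $J$ and $\epsilon$ are arbitrary, the theorem follows. $\square$

We now prove the lemmas.

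*Proof of Lemma 3.1.* Fix $0<\epsilon\le1$. Round each $\lambda_l$ to $hd_l$, where $d_l$ is an integer and $|d_l|\le d=\lceil\Lambda/h\rceil$. Take $h\le1$ so small that this changes the target law negligibly. Put $G_0=A_0$, $d_0=0$, $G_l=e^{j\phi_l}A_l$, and
$$F(z)=\sum_{l\ge0}z^{d_l}G_l .$$
For $|z|=1$, the factor $z^{d_l}$ is absorbed by the uniform phase $\phi_l$. Thus $F(z)$ has the given law, and $F(e^hz)$ has the rounded target law.

Let $L'=\lceil2d/\epsilon\rceil$ and $L=L'+2d\le(1+\epsilon)L'$. Draw independent copies of the function $F$ and evaluate each at all $L$th roots of unity. Almost surely this is a list of the given law, so it can be served. If every node applies unitary discrete Fourier transforms to its inputs and outputs, each copy yields a cyclic convolution of length $L$:
$$y[s]=\sum_lG_l\,x[s-d_l]+\text{noise}.$$

Given an input block $w$, periodic with period $L'$, the nodes send
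$$x[s]=\gamma e^{-hs}w[s]\quad(-d\le s<L'+d),\qquad\gamma=e^{-hd}/\sqrt2 .$$
Each $w[s]$ is used at most twice, so no node's energy increases. For $0\le s<L'$,
$$\gamma^{-1}e^{hs}y[s]=\sum_le^{hd_l}G_l\,w[s-d_l]+\text{noise}.$$
The amplitudes of noise and defect grow by at most $\sqrt2\,e^{h(L'+d)}\le e^{K(\Lambda+1)/\epsilon}$, which is independent of $n$. Each receiver adds independent noise to make the noise white again.

A Fourier transform of length $L'$ turns the last convolution into the channels $F(e^hz)$, with $z$ ranging over the $L'$th roots of unity. We have thus served one list of the rounded target law, at an extra factor $1+\epsilon$ in time. Lemma 4.2 completes the proof. $\square$

*Proof of Lemma 4.3.* The entries of $H+\Gamma$ are independent and rotation invariant, so their phases are uniform and independent of their moduli. Clip each modulus to $[a_{ik}/2,\,2a_{ik}]$. This changes an entry only if $|\Gamma_{ik}|>a/2$, and then by at most $|\Gamma_{ik}|$. Since $\sigma=1/\log n$, the change of law is negligible. The clipped law is available by Lemmas 4.1 and 3.1, with one component per entry and $\Lambda=\log2$. $\square$

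*Proof of Lemma 4.4.* Let $g=(g_l)$ have independent $\mathcal{CN}(0,\sigma^2)$ coordinates.

(a) Let $I+A$ have singular values $s_l\in[\frac12,\frac32]$ and left singular vectors $u_l$. Given $(W,A)$, the matrices $\Gamma$ and $\Gamma+A(\Gamma)$ have the laws of $\sum g_lu_l$ and $\sum s_lg_lu_l$. Apply Lemma 3.1 with $A_l=|g_l|u_l$ and $\lambda_l=\log s_l$.

(b) Given $(W,A)$, the matrix $\Gamma$ has the law of $(I-AA^*)^{1/2}\Gamma'+A(g)$, where $\Gamma'$ is an independent copy of $\Gamma$. Replacing $g$ by $g+\psi$ produces the target law. Both vectors have independent rotation-invariant coordinates. By Lemma 3.1 it suffices to couple $|g_l+\psi_l|$ and $|g_l|$ so that their ratio lies in $[1,4]$.

The quantile coupling does this. Indeed, for $g\sim\mathcal{CN}(0,1)$ and $|c|\le1$,
$$\mathbb P(|g+c|\le t)\le\mathbb P(|g|\le t)\le\mathbb P(|g+c|\le4t).$$
The first inequality is Anderson's. The second follows from the triangle inequality if $t\ge\frac13$. If $t<\frac13$, averaging the Gaussian density over $\pm c$ gives
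$$\mathbb P(|g+c|\le4t)\ge e^{-1}(1-e^{-16t^2})\ge t^2\ge\mathbb P(|g|\le t).\qquad\square$$

*Proof of Lemma 4.5.* Draw $V$ and put $Q=V^*V$. If $Q\succeq\kappa I$, set
$$U^*=\kappa VQ^{-1}+\Omega\,(Q-\kappa^2Q^{-1})^{1/2},$$
where $\Omega$ has $s$ uniformly random orthonormal columns orthogonal to the range of $V$. Then $UV=\kappa I$ and $UU^*=Q$. Otherwise set $U^*=V$.

The law of $U^*$ is invariant under left multiplication by unitary matrices, and such a law is determined by the law of the Gram matrix. Hence $U^*$ is distributed as $V$. Now use (F2). $\square$

*Proof of Lemma 4.6.* The decoder seeks the unique codeword of squared norm at least $(1-\epsilon)M$ within squared distance $DM$ of $\hat x$. The true codeword qualifies with probability tending to one. The ball has volume at most $(\pi eD)^M$, and on the permitted region the codeword density is at most $\pi^{-M}e^{-(1-\epsilon)M}$. So a false codeword qualifies with probability at most $(e^\epsilon D)^M$. Apply the union bound. $\square$

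For arbitrary placements we use a simpler imitation, which costs a factor two in time.

**Lemma 4.7.** *In either model, let $B$ be a random matrix with $|B_{ik}|\le a$ whose phases are independent and uniform given the moduli. Almost surely, a list of independent copies of $B$ is served with time $2+\epsilon$, noise $1/p$ and arbitrarily small defect.*

*Proof.* Put
$$F^\pm_{ik}=a_{ik}\exp\big(j\arg B_{ik}\pm j\arccos(|B_{ik}|/a_{ik})\big),$$
giving zero entries of $B$ uniform arguments. Each of $F^+$ and $F^-$ has the physical law, and $F^++F^-=2B$. Serve both lists by Lemma 4.1 with the same inputs and half the energy each, and average the outputs. $\square$

*Proof of Theorem 3.3.* Use all $n$ nodes as relays for a group of at most $n/k_0$ pairs. Take $(U,V)$ from Lemma 4.5 with $m=n$. Replace either matrix by zero if it has an entry of modulus above $a$, and discard the runs in which $UV\ne\kappa I$. A negligible fraction of runs is lost.

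By Lemma 4.7, send the symbols through $V$, and then forward the observations with gain $n^{-1/2}$ through $U$. The destinations obtain $\kappa x/\sqrt n$ plus noise of bounded variance, which is an SNR of at least $n/(K\log^4n)$. Apply Lemma 4.6, and serve a bounded number of groups in turn. $\square$

## V. Extended Networks

### A. Two Hops Suffice for $\alpha<3$

In the power-limited regime the interference need not be cancelled.

**Theorem 5.1.** *For every $\alpha\ge2$, every placement in the square of area $n$ and every pairing, $C_n\ge K^{-1}n^{2-\alpha/2}$.*

*Proof.* Let $\Xi$ be an $n\times n$ matrix of independent uniform phases $e^{j\theta}$. Take $p=2/(na^2)$. By Lemma 4.7 with $B=a\Xi$, the network imitates $\Xi/\sqrt n$ with noise variance $\frac12$.

All nodes send code symbols through this channel. They then forward their observations, of mean square $\frac32$, through $\Xi^*/\sqrt n$, with row $k$ assigned to node $\pi(k)$. That node obtains $x_k+e_k$, where $e_k$ is uncorrelated with $x_k$ and
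$$\mathbb E|e_k|^2=\frac{n-1}{n}+\frac12+\frac12<2 .$$
Dividing by $3$ estimates $x_k$ with mean square error below $\frac23$, and the defects can be made arbitrarily small.

By Lemma 4.6, each pair conveys $\log\frac32$ nats per run. A run costs at most $5$ channel uses and energy $4p$ per node. Idling as needed, we achieve the rate
$$\frac{\log(3/2)}{\max(5,\,4p/P)}\ge K^{-1}n^{1-\alpha/2}.\qquad\square$$

For $\alpha\ge3$ we use the known result that multihop achieves $C_n\ge K^{-1}\sqrt n$ w.h.p. ([3]; see also [1, Section V]).

### B. Upper Bound by Averaging over Cuts

**Theorem 5.2.** *With high probability,*
$$C_n\le K\begin{cases}n^{2-\alpha/2},&2\le\alpha<3,\\ \sqrt n\log n,&\alpha=3,\\ \sqrt n,&\alpha>3.\end{cases}$$

Together with the preceding subsection, this determines the order of $C_n$ for all $\alpha\ne3$. The next lemma controls beamforming, including power saved for rare channel states.

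**Lemma 5.1.** *Let $M$ be a submatrix of $H$ with some fixed entries set to zero. Suppose it has at most $m$ rows and columns and entries bounded by $g$. Then for $\gamma>0$,*
$$\sum_i\mathbb E\log\big(1+\gamma[(MX)_i]\big)\le K_0^2\gamma Pg^2m^2+e^{-m}.$$

*Proof.* Let $v=\sum_k[X_k]$, summed over the columns of $M$, so that $\mathbb Ev\le mP$. If $\|M\|^2\le K_0^2g^2m$, the sum of logarithms is at most $\gamma K_0^2g^2mv$. Otherwise use $[(MX)_i]\le g^2mv$ and
$$\log(1+\gamma g^2mv)\le\log m+\gamma g^2v .$$
The sum is then at most $m\log m+\gamma g^2mv$. By (F1), this case has probability at most $e^{-2m}$. Take expectations. $\square$

*Proof of Theorem 5.2.* Let $\chi(r)$ count the ordered pairs of distinct nodes at distance at most $r$. Appendix B shows that w.h.p.
$$\chi(2^q)\le Kn\max(2^q,4^q)\quad\text{for all integers }q.\tag{3}$$

Let $\xi_i\in[0,\sqrt n]$ be the abscissa of node $i$. For an integer $c\ge1$, let $D_c=\{i:\xi_i\ge c\}$, and let $n_c$ count the messages entering $D_c$ from outside. Message $k$ is counted for at least $(\xi_{\pi(k)}-\xi_k)^+-1$ values of $c$. The positive part has mean $\sqrt n/6$, and each position occurs in only two such terms. Chebyshev's inequality gives $\sum_cn_c\ge n^{3/2}/7$ w.h.p.

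The cutset bound and (1) give $n_cR\le\Phi(D_c)$, up to a vanishing term, with the same $(H,X)$ for every cut. It therefore suffices to prove
$$\sum_c\Phi(D_c)\le Kn\sum_{q=0}^{\lceil\log_2\sqrt{2n}\rceil}2^{q(3-\alpha)}.\tag{4}$$

Index the terms on the left by the receiver $i$ and the integer $u=\lfloor\xi_i\rfloor-c\ge0$. Put $b=\lfloor\log_2(u+1)\rfloor$. Say that a link has scale $0$ if its length is at most $1$, and scale $q\ge1$ if its length lies in $(2^{q-1},2^q]$. Every link in the term $(i,u)$ is longer than $u\ge2^b-1$, so its scale is at least $b$.

Split the signal in this term by scale. For $q\ge1$, tile the plane with squares of side $2^q$, and split further according to which of the nine tiles around the receiver contains the transmitter. Use the Cauchy–Schwarz inequality with weights $2^{-(q-b)/2}$, followed by subadditivity of $\log(1+x)$. The term is then at most the sum, over its pieces $s$, of
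$$\mathbb E\log(1+\gamma[s]),\qquad\gamma=32\cdot2^{(q-b)/2}.$$

Fix $q\ge1$, a value of $u$, and an ordered pair of equal or adjacent tiles. Each receiver in the first tile corresponds to at most one cut. Its piece is a coordinate of $MX$, for a single matrix $M$ as in Lemma 5.1 with $g=2^{-(q-1)\alpha/2}$. Let $m$ be the largest of $4^q$ and the populations of the two tiles. Since $e^{-m}\le K2^{-q\alpha}$, these pieces contribute at most
$$K\,2^{(q-b)/2}\,2^{-q\alpha}m^2 .$$

There are at most $Kn4^{-q}$ tiles, and their squared populations sum to at most $n+\chi(2^{q+1})$. By (3), the sum of $m^2$ over pairs of tiles is at most $Kn4^q$. Each $b$ corresponds to $2^b$ values of $u$. The total contribution of scale $q$ is thus at most
$$Kn\,2^{q(2-\alpha)}\sum_{b\le q}2^b\,2^{(q-b)/2}\le Kn\,2^{q(3-\alpha)} .$$

Scale $0$ occurs only for $u=0$. By Jensen's inequality, receiver $i$ contributes at most
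$$\log\Big(1+32P\big(\textstyle\sum_ka_{ik}\big)^2\Big)\le K\sum_k\big(1+\log(1/r_{ik})\big),$$
where $k\ne i$ ranges over the nodes within distance $1$. The sum over $i$ is at most $K\sum_{q\le0}\chi(2^q)\le Kn$. This proves (4). $\square$

## VI. Discussions on the Model and the Results

### A. Delay and Channel Knowledge

Our schemes wait for prescribed channel states. They rely on the fast fading and global channel knowledge of the model, and their delay is at least exponential in $n$. They determine capacity, but they are not practical protocols. They also do not apply to fixed phases, where hierarchical relaying still works [7]. Finally, the independent-phase model is physically valid only while the number of nodes is small compared with the diameter of the network in wavelengths [20].

### B. General Traffic

Every nonnegative matrix with row and column sums at most one is dominated by a convex combination of permutation matrices. By Theorem 3.3, every rate matrix with row and column sums at most $K^{-1}\log n$ is therefore achievable in a dense network. Niesen [8, Theorem 1] showed that these sums cannot exceed $K\log n$ when the minimum distance is at least $n^{-O(1)}$. For such placements, the whole unicast capacity region is now known within a constant factor.

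### C. The Critical Exponent

At $\alpha=3$, every scale contributes equally to (4), while multihop uses only one scale. We do not know whether a scheme can exploit unboundedly many scales at once. The order at this exponent remains open, as do the leading constants for extended networks.

## VII. Conclusions

In the phase-fading model of [1], a dense network has capacity $(\frac12+o(1))\,n\log n$, whatever the path loss exponent. An extended network has capacity of order exactly $n^{2-\alpha/2}$ for $2\le\alpha<3$ and $\sqrt n$ for $\alpha>3$. The losses of the hierarchical scheme are therefore not inherent in the model. With ergodic fading, one layer of relays already delivers the array gain of the whole network.

## Appendix A: Matching Channel States

*Proof of Lemma 4.1.* Partition the torus of phases into finitely many boxes, on each of which the matrix varies by at most $\eta/\sqrt{2n}$ in norm. A box of probability $w$ contains $(w+o(1))M$ of the first $M$ terms of the list. By the ergodic theorem, with probability tending to one, the channel visits every box at least that often in $(1+\epsilon)M$ uses.

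Whenever the channel lies in a box containing an unserved term $F_t$, the nodes send $\sqrt p\,X_t$, and the receivers divide by $\sqrt p$. This rule is causal, and it selects times independently of the noise. The mismatch has total energy at most
$$\frac{\eta^2}{2n}\sum_t\|X_t\|^2\le\eta^2M.\qquad\square$$

*Proof of Lemma 4.2.* The distance $W_2$ between two empirical laws with $M$ atoms is attained by a permutation. For large $M$ we may therefore reorder the first $M$ terms so that the differences $\Delta_t=F_t-F'_t$ satisfy $\sum_t\|\Delta_t\|_F^2\le\eta^4M$. Serve the $F'_t$ with half the energy. It remains to supply $\Delta_tX_t$.

Omit this correction when $\|\Delta_t\|_F\le\eta$. The resulting error has energy at most $2n\eta^2M$.

There are at most $\eta^2M$ other indices. For each of them, the column nodes broadcast their inputs one at a time, using the other half of the energy and at most $n$ channel uses. Every row node learns every input with noise variance at most $2/(pa^2)$, and computes its coordinate of $\Delta_tX_t$. The total error has expected energy at most $K\eta^4M$. Convergence of second moments implies $\max_t\|\Delta_t\|_F^2=o(M)$. By Chebyshev's inequality, the error energy is therefore at most $2K\eta^4M$ with probability tending to one. $\square$

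## Appendix B: Two Probabilistic Estimates

*The determinant in Theorem 3.1.* A determinant is affine in each entry, and
$$\frac1{2\pi}\int_0^{2\pi}\log|\beta\rho e^{j\theta}+\beta'|\,d\theta=\log\max(|\beta|\rho,|\beta'|).$$
So, for independent uniform phases, $\mathbb E\log|\det|$ is nondecreasing in each modulus.

Let $\Gamma$ be $m\times m$ with independent $\mathcal{CN}(0,1)$ entries, and let $\gamma=\max|\Gamma_{ik}|$. Given its moduli, $a\Gamma/\gamma$ has independent uniform phases, and its moduli are at most those of $H_{DS}$. Hence
$$\mathbb E\log|\det H_{DS}|^2\ge\mathbb E\log|\det\Gamma|^2+m\log a^2-m\,\mathbb E\log\gamma^2 .$$
The variable $|\det\Gamma|^2$ is a product of independent gamma variables of shapes $1,\dots,m$, so the first term is $m\log m-O(m)$. Also $\mathbb E\gamma^2\le1+2\log m$. With $m=\lfloor n/\log n\rfloor$, the right side is at least $m\log n-O(m\log\log n)$.

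*The pair counts (3).* Two given nodes are within distance $r$ with probability at most $\pi r^2/n$. The indicators of disjoint pairs are independent. Therefore
$$\mathbb E\chi(r)\le\pi nr^2,\qquad\operatorname{Var}\chi(r)\le Kn(r^2+r^4).$$
By Chebyshev's inequality, $\chi(r)>2\pi n\max(r,r^2)$ has probability $O(1/n)$. Take a union bound over the $O(\log n)$ dyadic values of $r$ in $[n^{-2},\sqrt n]$. For larger $r$ the bound is trivial, and w.h.p. no two nodes are within $n^{-2}$.
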